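\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Sp}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator*{\av}{avg}

\title{Cell formulas for head-to-tail symmetric spin systems:\\ the sharp range of interactions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuum limits of head-to-tail symmetric spin systems on $\Z^N$, $N\ge2$, with pair potentials indexed by a finite set of distances containing $1$. We prove that the limit $Q$-tensor energy density has a finite cell formula for all potentials if and only if all these distances are smaller than $2$. For isotropic nearest-neighbor interactions we compute it as a function of the largest eigenvalue of $Q$. Below the threshold we also obtain an explicit gradient-type limit in every dimension, for systems with rigid ground states.
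\end{abstract}

\section{Introduction}

General theorems on the passage from lattice energies to the continuum describe the limit density through minimum problems on larger and larger cubes. To use the limit as a model one would like a \emph{cell formula}, involving only a fixed number of sites. In this paper we determine when such a formula exists for lattice models of nematics, whose prototype is the Lebwohl--Lasher model \cite{LL}.

In these models each site $i\in\Z^N$ carries a unit vector $u_i$ defined up to sign, or equivalently the tensor $Q_i=u_i\otimes u_i$. Given $\Om\subset\R^N$ and a finite set $D$ of lattice distances, the energy is
\[
F_\e(Q)=\sum_{\substack{\e i,\,\e j\in\Om\\ |i-j|\in D}}\e^N f_{|i-j|}(Q_i,Q_j).
\]
By a theorem of Alicandro, Cicalese and Gloria \cite{ACG}, its $\Gamma$-limit is $\int_\Om\fh(Q)\,dx$, where $\fh$ is given by an asymptotic formula (see \cite{BV} for a refinement for sphere-valued spins). Braides, Cicalese and Solombrino \cite[Theorems 3.11 and 3.19]{BCS} found a cell formula in two cases: for $N=2$ and $D=\{1\}$, and for $N=3$ and $D=\{1,\sqrt2\}$ under the relation $f_{\sqrt2}=\frac14f_1$. This leaves out even nearest-neighbor interactions in three dimensions.

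Our main result, Theorem \ref{main}, settles the question for every $N\ge2$ and every $D$ containing $1$. If $\max D<2$, then for arbitrary bounded potentials
\begin{equation}\label{intro:cell}
\fh=\widehat f^{**},
\end{equation}
where $\widehat f(Q)$ is the infimum of the energy per site among $2$-periodic configurations with mean $Q$. If $\max D\ge2$, there is no finite formula in general: we construct Lipschitz semialgebraic potentials for which $\fh$ is not semialgebraic. This excludes every expression obtained by minimizing over finitely many spins and convexifying, even if the cell is allowed to depend on the potentials.

On both sides of the threshold we compute $\fh$ for some isotropic energies. For a nearest-neighbor potential $h(|u\cdot v|)$ we find in Theorem \ref{nn} that
\[
\fh(Q)=2N\,h^{++}\bigl((2\lambda_{\max}(Q)-1)^+\bigr),
\]
where $h^{++}$ is the nondecreasing convex lower-semicontinuous envelope of $h$. In Theorem \ref{corners} we give, for $N=2,3$ and $D=\{1,2\}$, continuous isotropic semialgebraic potentials for which $\fh$ is an explicit function with infinitely many corners. Hence isotropy does not move the threshold.

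Formula \eqref{intro:cell} is the elementary half of the dichotomy. Its proof follows the cluster method of Lyons and Kaplan \cite{LK}; related arguments appear in \cite{ABC} for binary systems and in the work of Wang and Navascu\'es \cite{WN} for reflection-symmetric systems with finitely many states. From \cite{WN} we also take the idea of using semialgebraicity as a test. There it is applied to sets of nearest-neighbor marginals, with no reflection symmetry. A symmetric obstruction for the $3\times3$ cell is given in \cite{GKLS}, and sets of barycenters of invariant measures with infinitely many corners are known from \cite{Bou}. Our difficulty is that the potentials have all the symmetries of the lattice, so that neighboring spins cannot tell left from right. We show that a single additional distance $d\ge2$ suffices to orient every lattice line (Lemma \ref{rigid}), and we then run a one-dimensional dynamical system along these lines.

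In the last section we turn to the gradient scaling. For interactions within the unit cube and rigid ground states, Theorem \ref{grad} gives the $\Gamma$-limit in every dimension in terms of the Hessian of the cell energy. No topological assumption on $\Om$ is needed. For uniform ground states we obtain the density $\frac12|h'(1)||\nabla Q|^2$ in all the cases where \cite[Theorem 4.3]{BCS} gives planar upper and lower bounds with different constants. (For planar spins in the vortex regime, general potentials are treated in \cite{ADGP}.) For oscillating ground states, \cite[Theorem 4.6]{BCS} identifies the planar limit only when $h$ is degenerate at its minimum point $s$. We show that the density is in general
\[
\frac{4+(1-s^2)h''(s)}{2s^2}\,|\nabla Q|^2,
\]
and that in three dimensions the same model leads to a biaxial elastic energy. We do not consider the concentration scaling of \cite{BCS}.

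\section{Notation and preliminaries}

We fix $N\ge2$ and a bounded open Lipschitz set $\Om\subset\R^N$, and we write $\Z_\e(\Om)=\{i\in\Z^N:\e i\in\Om\}$. The space of spins is $\Sp=\{u\otimes u:u\in S^{N-1}\}$. Its convex hull $K$ consists of the positive semidefinite symmetric matrices of trace $1$. For $P=u\otimes u$ and $P'=v\otimes v$ we set $t(P,P')=|u\cdot v|$, so that
\[
P:P'=t(P,P')^2,\qquad |P-P'|^2=2\bigl(1-t(P,P')^2\bigr).
\]
A potential is \emph{isotropic} if it is a function of $t(P,P')$. We denote by $g^{**}$ the convex lower-semicontinuous envelope of $g$, and $\inf\emptyset=+\infty$. For a function $h$ on $[0,1]$, $h^{++}$ is its largest nondecreasing convex lower-semicontinuous minorant.

Let $f^\xi:\Sp\times\Sp\to\R$, $\xi\in\Z^N\setminus\{0\}$, be bounded Borel functions, only finitely many of them nonzero, with $f^\xi(P,P')=f^{-\xi}(P',P)$. We identify a configuration $Q:\Z_\e(\Om)\to\Sp$ with its piecewise-constant interpolation and set
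\[
F_\e(Q)=\sum_{i\ne j\in\Z_\e(\Om)}\e^Nf^{j-i}(Q_i,Q_j),
\]
with $F_\e=+\infty$ on the rest of $L^\infty(\Om;K)$. Sums are over ordered pairs unless otherwise stated. All $\Gamma$-limits refer to the weak$^*$ topology of $L^\infty(\Om;K)$, which is metrizable.

\begin{theorem}[{\cite[Theorems 3.4 and 5.3]{ACG}, \cite[Theorems 3.3 and 3.5]{BCS}}]
There is a convex function $\fh:K\to\R$, independent of $\Om$, such that $F_\e$ $\Gamma$-converges to $\int_\Om\fh(Q)\,dx$.
\end{theorem}

Applying this to constant functions on a cube, we see that $\fh$ is lower semicontinuous and has the following properties.
\begin{itemize}
\item[(P1)] A periodic configuration with mean $\bar Q$ has energy per site at least $\fh(\bar Q)$.
\item[(P2)] For every $\bar Q\in K$ there are configurations on $\{0,\dots,L\}^N$ whose means tend to $\bar Q$ and whose energies per site tend to $\fh(\bar Q)$ as $L\to\infty$.
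\end{itemize}
For isotropic potentials, $\fh$ is invariant under conjugation by $O(N)$.

A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by real polynomial inequalities. A function is semialgebraic if its graph is. We use two classical facts \cite[Proposition 2.2.4 and Corollary 2.6.7]{BCR}.
\begin{itemize}
\item[(S1)] (Tarski--Seidenberg) A set defined from semialgebraic sets by a first-order formula in real variables is semialgebraic.
\item[(S2)] (\L ojasiewicz) Let $g_1,g_2$ be continuous semialgebraic functions on a compact semialgebraic set, with $g_1=0$ wherever $g_2=0$. Then $|g_1|^M\le C|g_2|$ for some $M,C>0$.
\end{itemize}
By (S1) and Carath\'eodory's theorem, semialgebraicity is preserved by finite sums, by infima and suprema over finitely many spins under polynomial constraints, and by $g\mapsto g^{**}$. By a \emph{finite cell formula} we mean any expression built from the potentials by finitely many such operations.

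Finally, for $Q\in K$ and $t\in[0,1]$ we set
\[
r(Q)=(2\lambda_{\max}(Q)-1)^+,\quad K_t=\{Q\in K:r(Q)\le t\},\quad
A_t={\rm diag}\bigl(\tfrac{1+t}2,\tfrac{1-t}2,0,\dots,0\bigr).
\]
The orbit of $A_t$ under conjugation by $O(N)$ is
\[
\mathcal O_t=\{\tfrac12(P+P'):P,P'\in\Sp,\ t(P,P')=t\},
\]
as one sees by applying $u\otimes u+v\otimes v$ to the vectors $u\pm v$.

\begin{lemma}\label{hull}
The set $K_t$ is the convex hull of $\mathcal O_t$. Moreover, let $\varphi:K\to\R$ be convex, lower semicontinuous and $O(N)$-invariant, and let $h:[0,1]\to\R\cup\{+\infty\}$ satisfy $\varphi(A_t)\le h(t)$ for all $t$. Then $\varphi\le h^{++}\circ r$.
\end{lemma}

\begin{proof}
The set $K_t$ is convex and contains $\mathcal O_t$. Let $b=\frac{1+t}2\in[\frac12,1]$. A vertex of the polytope $\{\lambda\in[0,b]^N:\sum_k\lambda_k=1\}$ has at most one coordinate in $(0,b)$, so it is a permutation of $(b,1-b,0,\dots,0)$. The first claim follows by diagonalization.

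Consequently $\varphi\le\varphi(A_t)$ on $K_t$. The function $t\mapsto\varphi(A_t)$ is therefore nondecreasing. It is also convex and lower semicontinuous, so $\varphi(Q)\le\varphi(A_{r(Q)})\le h^{++}(r(Q))$.
\end{proof}

\section{The bulk scaling: cell formulas and their range of validity}

Let $V=\{0,1\}^N$. For $U=(U_\sigma)_{\sigma\in V}\in\Sp^V$ and $Q\in K$ we define
\begin{gather}
W(U)=\sum_{\sigma\ne\tau\in V}2^{|\tau-\sigma|^2-N}f^{\tau-\sigma}(U_\sigma,U_\tau),\qquad
\langle U\rangle=2^{-N}\sum_{\sigma\in V}U_\sigma,\label{W}\\
\widehat f(Q)=\inf\{W(U):U\in\Sp^V,\ \langle U\rangle=Q\}.\notag
\end{gather}
Given a finite set $D\subset\{|\xi|:\xi\in\Z^N\setminus\{0\}\}$, we say that the potentials are \emph{of type $D$} if $f^\xi=f_{|\xi|}$, where each $f_d$ is symmetric and $f_d=0$ for $d\notin D$.

\begin{theorem}\label{main}
Let $N\ge2$ and $1\in D$.

{\rm(a)} If $\max D<2$, then $\fh=\widehat f^{**}$ for all potentials of type $D$. In particular, $\fh$ is semialgebraic whenever the potentials are.

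{\rm(b)} If $\max D\ge2$, there are Lipschitz semialgebraic potentials of type $D$ for which $\fh$ is not semialgebraic. For these potentials $\fh$ is given by no finite cell formula.
\end{theorem}

\subsection{Interactions within the unit cube}

We prove (a) under the following weaker assumption, which allows a dependence on the direction of the bond.
\begin{itemize}
\item[(C)] $f^\xi=0$ unless $\xi\in\{-1,0,1\}^N$, and $f^\xi$ is unchanged when a component of $\xi$ changes sign.
\end{itemize}
We call \emph{cells} the unit cubes with vertices in $\Z^N$, and we label the vertices of a cell by their classes modulo $2$. Explicitly, each cell is $c=\{l+\eta\sigma:\sigma\in[0,1]^N\}$ for a unique pair $(l,\eta)\in2\Z^N\times\{\pm1\}^N$, the product being componentwise. A configuration $Q$ determines $U^c=U^{l,\eta}\in\Sp^V$ by
\begin{equation}\label{Uc}
U^{l,\eta}_\sigma=Q_{l+\eta\sigma},\qquad\sigma\in V.
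\end{equation}

\begin{proposition}\label{cube}
If {\rm(C)} holds, then $\fh=\widehat f^{**}$.
\end{proposition}

\begin{proof}
A bond $\xi\in\{-1,0,1\}^N$ lies in exactly $2^{N-|\xi|^2}$ cells, and $f^{\eta(\tau-\sigma)}=f^{\tau-\sigma}$ by (C). Hence the energy of a configuration on $\{0,\dots,L\}^N$ is $\sum_cW(U^c)+O(L^{N-1})$. Similarly, $\sum_iQ_i=\sum_c\langle U^c\rangle+O(L^{N-1})$. By Jensen's inequality,
\[
L^{-N}\sum_cW(U^c)\ge\widehat f^{**}\Bigl(L^{-N}\sum_c\langle U^c\rangle\Bigr),
\]
and (P2) gives $\fh\ge\widehat f^{**}$.

Conversely, the $2$-periodic extension of $U\in\Sp^V$ has $U^c=U$ for every $c$. By (P1) we get $\fh\le\widehat f$, and hence $\fh\le\widehat f^{**}$.
\end{proof}

\begin{remark}
For $N=3$ and potentials of type $\{1,\sqrt2,\sqrt3\}$, summing over unordered pairs of vertices of the cube,
\[
W=\frac12\sum_{\rm edges}f_1+\sum_{\rm face\ diagonals}f_{\sqrt2}+2\sum_{\rm main\ diagonals}f_{\sqrt3}.
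\]
If $f_{\sqrt2}=\frac14f_1$ and $f_{\sqrt3}=0$, this is a sum over the six faces of a symmetric function of four spins. All faces carry the same four spins when opposite vertices of the cube have equal values. Jensen's inequality then reduces Proposition \ref{cube} to \cite[Theorem 3.19]{BCS}.
\end{remark}

\subsection{Nearest-neighbor interactions in every dimension}

For nearest neighbors two spins suffice, although for $N\ge3$ their averages do not fill $K$.

\begin{theorem}\label{nn}
Let $D=\{1\}$ and $g(Q)=\inf\{f_1(P,P'):\frac12(P+P')=Q\}$. Then $\fh=2Ng^{**}$. If $f_1(P,P')=h(t(P,P'))$, then $\fh=2N\,h^{++}\circ r$.
\end{theorem}

\begin{proof}
Here $W(U)$ is $2N$ times the average of $f_1(U_\sigma,U_\tau)$ over the edges of the cube, and $\langle U\rangle$ is the corresponding average of $\frac12(U_\sigma+U_\tau)$. Hence $\widehat f\ge2Ng^{**}$. Checkerboards give $\widehat f\le2Ng$, and the first claim follows.

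In the isotropic case $g=h(t)$ on $\mathcal O_t$, and $g=+\infty$ outside $\bigcup_t\mathcal O_t$. The function $h^{++}\circ r$ is convex, lower semicontinuous and below $g$, so it is below $g^{**}$. The opposite inequality follows from Lemma \ref{hull}.
\end{proof}

\subsection{Interactions beyond the unit cube}

The labelling \eqref{Uc} folds $\Z^N$ onto one cube, preserving all distances smaller than $2$. The next lemma shows that no larger distance survives a folding.

\begin{lemma}\label{rigid}
Let $d\ge2$ be the length of a vector of $\Z^N$. Let $\pi:\Z^N\to\Z^N$ satisfy $|\pi(i)-\pi(j)|=|i-j|$ whenever $|i-j|\in\{1,d\}$. Then
\[
\pi(i+e_k)-\pi(i)=\pi(i)-\pi(i-e_k)\qquad\text{for all $i$ and $k$.}
\]
\end{lemma}

\begin{proof}
Let $m$ be the least $\ell^1$-norm of a lattice vector of length $d$, and call \emph{minimal} the vectors of length $d$ attaining it. If $\xi$ is minimal, a shortest lattice path from $j$ to $j+\xi$ has $m$ steps. The ends of its image are at $\ell^1$-distance at least $m$, so the image is again a shortest path. If $d$ is an integer, the minimal vectors are exactly the $\pm de_k$. Straight paths of length $d$ are then mapped to straight paths, which proves the claim.

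Let $d$ not be an integer, so that $d^2\ge5$. A minimal vector has at least two nonzero entries. It also has an entry of modulus at least $2$, since otherwise we could replace four entries $\pm1$ by $2,0,0,0$. Signed permutations of minimal vectors are minimal. Hence, if $j\ne j'$ are neighbors of $i$, the path $j,i,j'$ is the beginning of a shortest path from $j$ to $j+\xi$ for some minimal $\xi$. It follows that $\pi(j)\ne\pi(j')$. Thus $\pi$ maps the neighbors of each site $i$ bijectively onto those of $\pi(i)$.

Suppose that $j-i$ and $j'-i$ are orthogonal, and let $i'=j+j'-i$. Then $\pi(i)$ and $\pi(i')$ are distinct common neighbors of $\pi(j)$ and $\pi(j')$. Therefore $\pi(j)-\pi(i)$ and $\pi(j')-\pi(i)$ are orthogonal. By counting, the remaining pairs of neighbors, which are the opposite ones, are mapped to opposite pairs.
\end{proof}

We now describe the dynamics to be placed on the lines. For $\delta>0$ let $\mathcal R\subset[-\delta,\delta]^2$ be the compact set consisting of the pairs
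\[
(s,2s)\ \text{ and }\ (-s,2s)\quad(0\le s\le\tfrac\delta2),\qquad(\delta,-\delta),\qquad(-s,-\tfrac s2)\quad(0\le s\le\delta).
\]
A sequence $(s_n)_{n\in\Z}$ is \emph{admissible} if $(s_n,s_{n+1})\in\mathcal R$ for all $n$.

\begin{lemma}\label{dyn}
{\rm(i)} A stationary random admissible sequence with $\mathbb Es_0=0$ vanishes almost surely.

{\rm(ii)} For every $m\ge1$ there is an admissible sequence of period $2m+1$ which takes the value $\delta$ and whose sum over a period is $-2^{-m}\delta$.
\end{lemma}

\begin{proof}
(i) Let $\Phi(s)=\max\{s,-2s\}$. On $\mathcal R$ the function $\Phi(s')-\Phi(s)-s$ vanishes, except on the pairs with $s<0<s'$, where it is positive. Its expectation at $(s_n,s_{n+1})$ is zero, so almost surely such pairs never occur. An admissible sequence without them tends to $0$ as $n\to+\infty$: a positive term is doubled finitely many times and is then followed by $-\delta$, and a nonpositive term is halved forever. Stationarity gives the claim.

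(ii) Repeat the string $2^{1-m}\delta,\dots,\frac\delta2,\delta,-\delta,-\frac\delta2,\dots,-2^{-m}\delta$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(b)}]
\emph{Step 1: the potentials.} Fix $d\in D$ with $d\ge2$. Let $R=d^2$, choose a prime $p>(2R+1)^N$, and define
\[
\ell:\Z^N\to\Z/p\Z,\qquad\ell(i)=\sum_{k=1}^N(2R+1)^{k-1}i_k .
\]
This homomorphism is injective on $\{-R,\dots,R\}^N$. We represent $\Z/p\Z$ by the integers $a$ with $|a|<p/2$, and take $\delta=\frac1{3p}$. For $|s|\le\delta$ let
\[
P(a,s)=u\otimes u,\qquad u=\cos\theta\,e_1+\sin\theta\,e_2,\qquad\theta=\tfrac12\arcsin\bigl(\tfrac ap+s\bigr).
\]
The map $(a,s)\mapsto P(a,s)$ is injective and semialgebraic. The linear functionals $q_1(Q)=Q_{11}-Q_{22}$ and $q_2(Q)=2Q_{12}$ satisfy
\[
q_2(P(a,s))=\tfrac ap+s,\qquad q_1(P(a,s))=\sqrt{1-\bigl(\tfrac ap+s\bigr)^2}.
\]
Let $\gamma(s)$ be the average over $a$ of the last expression. Then $\gamma$ is even and $\gamma''\le-1$, so
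\begin{equation}\label{gamma}
\gamma(s)\le\gamma(0)-\tfrac12s^2.
\end{equation}

Let $\Sigma_1$ consist of the pairs
\[
\bigl(P(a,s),P(a+\ell(e_k),s')\bigr),\qquad a\in\Z/p\Z,\quad1\le k\le N,\quad(s,s')\in\mathcal R,
\]
and of the same pairs in reverse order. Let $\Sigma_d$ consist of the pairs
\[
\bigl(P(a,s),P(a+\ell(\xi),s')\bigr),\qquad a\in\Z/p\Z,\quad|\xi|=d,\quad s,s'\in[-\delta,\delta].
\]
Both sets are compact, semialgebraic and symmetric. We let $f_1$ and $f_d$ be the distances from $\Sigma_1$ and $\Sigma_d$, and set the other potentials equal to zero. Then $\fh\ge0$, and $Z=\{\fh=0\}$ is compact. We will show that $Z$ is not semialgebraic.

\emph{Step 2: configurations of zero energy.} If all interactions of $Q:\Z^N\to\Sp$ vanish, then $Q_i=P(a_i,s_i)$ for some $a_i,s_i$. For neighbors $i,j$ there is a unique unit lattice vector $\omega_{ij}=-\omega_{ji}$ with $\ell(\omega_{ij})=a_j-a_i$. The sum of these vectors around a unit square lies in $\{-4,\dots,4\}^N\cap\ker\ell=\{0\}$. Hence $\omega_{ij}=\pi(j)-\pi(i)$ for some $\pi:\Z^N\to\Z^N$.

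If $|i-j|=d$, the vector $\pi(j)-\pi(i)$ has $\ell^1$-norm at most $R$, and its image under $\ell$ is $a_j-a_i=\ell(\xi)$ for some $\xi$ of length $d$. It therefore equals $\xi$, and Lemma \ref{rigid} applies. We find an index $k$ and a sign $\kappa$ such that
\begin{equation}\label{line}
a_{ne_1}=a_0+\kappa n\,\ell(e_k)\quad\text{for all }n,\qquad(s_{\kappa ne_1})_{n\in\Z}\ \text{ is admissible}.
\end{equation}

\emph{Step 3: if $\bar Q\in Z$ and $q_2(\bar Q)=0$, then $q_1(\bar Q)=\gamma(0)$.} Extend the configurations in (P2) periodically, and take the uniform measures on their translates. A subsequence converges weakly to a translation-invariant probability measure on the compact space $\Sp^{\Z^N}$, with $\mathbb EQ_0=\bar Q$. Since the potentials are continuous and nonnegative, this measure is concentrated on configurations of zero energy.

By \eqref{line}, any $p$ consecutive labels on the line $\Z e_1$ are distinct, so $a_0$ is uniformly distributed. Hence $\mathbb Es_0=q_2(\bar Q)=0$. The sign $\kappa$ is unchanged by translations along $e_1$, so the sequence $(s_{\kappa ne_1})_n$ is stationary. Lemma \ref{dyn}(i) gives $s_0=0$ almost surely, and thus $q_1(\bar Q)=\gamma(0)$.

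\emph{Step 4: conclusion.} Let $2m+1$ be coprime to $p$, take $(s_n)$ as in Lemma \ref{dyn}(ii), and set
\[
Q_i=P\bigl(\ell(i),s_{i_1+\dots+i_N}\bigr).
\]
This configuration is periodic and has zero energy, so its mean $\bar Q_m$ lies in $Z$ by (P1). Along every line parallel to $e_1$, the pair formed by $\ell(i)$ and the class of $i_1+\dots+i_N$ modulo $2m+1$ is equidistributed. By \eqref{gamma},
\[
|q_2(\bar Q_m)|=\frac{2^{-m}\delta}{2m+1},\qquad\gamma(0)-q_1(\bar Q_m)\ge\frac{\delta^2}{2(2m+1)}.
\]
If $Z$ were semialgebraic, Step 3 and (S2) would give $|q_1-\gamma(0)|^M\le C|q_2|$ on $Z$. This fails at $\bar Q_m$ for large $m$.
\end{proof}

\begin{remark}
The symmetry in (C) cannot be dropped either, even for nearest neighbors. Let each $f^{e_k}$ be the distance from $\{(P(0,s),P(0,s')):(s,s')\in\mathcal R\}$. The lines are then oriented from the start. Steps 3 and 4, with no labels and with $\gamma(s)=\sqrt{1-s^2}$, show that $\fh$ is not semialgebraic.
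\end{remark}

\subsection{An isotropic energy at the threshold}

Fix $\alpha\in(0,\frac\pi4)$ with $\alpha/\pi$ irrational. For $M>0$ consider the continuous semialgebraic functions
\[
h_1(t)=\min\bigl\{2,M\sqrt{(\cos\alpha-t)^+}\bigr\},\qquad
h_2(t)=\min\bigl\{1,M\sqrt{(t-\cos2\alpha)^+}\bigr\}.
\]
Let $\psi:[0,1]\to[0,1]$ be the function whose graph is the lower boundary of the convex hull of the compact set
\[
T=\{(0,0),(1,1)\}\cup\{(t_n,\tfrac1n):n\ge1\},\qquad t_n=\frac{|\sin n\alpha|}{n\tan\alpha}\le\cos\alpha .
\]

\begin{theorem}\label{corners}
Let $N\in\{2,3\}$, $D=\{1,2\}$ and $f_d(P,P')=h_d(t(P,P'))$. If $M$ is large enough, then $\fh=2N\,\psi\circ r$. The function $\psi$ has infinitely many corners, so $\fh$ is not semialgebraic.
\end{theorem}

\begin{proof}
\emph{The function $\psi$.} It is convex and nondecreasing, with $\psi(0)=0$. Since $T$ accumulates only at the origin, $\psi$ is piecewise affine on each $[\rho,1]$ with $\rho>0$. It is therefore Lipschitz on $[0,1]$. We have $\tan\alpha<1$, $|\sin n\alpha|<1$ and $\sup_n|\sin n\alpha|=1$. Hence $\psi(t)>t\tan\alpha$ for $t>0$, while $\psi'(0)=\tan\alpha$. Thus $\psi$ is not affine near $0$, and it has infinitely many corners. We extend it to a convex nondecreasing Lipschitz function on $\R$, with $\psi=0$ on $(-\infty,0]$.

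\emph{Upper bound.} Let $\theta_j=\alpha(|j|-\frac n2)$ for $|j|\le n$, extended with period $2n$. Set $u_i=\cos\theta_j\,e_1+\sin\theta_j\,e_2$ with $j=i_1+\dots+i_N$. As $N\le3$, all bonds are parallel to the axes. Only the bonds of length $2$ centered at a site with $j\in n\Z$ contribute, so the energy per site is at most $2N/n$. The mean of $\sin2\theta_j$ is $0$, and the mean of $\cos2\theta_j$ is
\[
\frac1n\sum_{j=0}^{n-1}\frac{\cos2\theta_j+\cos2\theta_{j+1}}2
=\frac{\sin2\theta_n-\sin2\theta_0}{2n\tan\alpha}=\pm t_n.
\]
By (P1), $\fh(A_{t_n})\le2N/n$, and by semicontinuity $\fh(A_0)\le0$. Constant configurations give $\fh(A_1)\le2N$. Lemma \ref{hull} now yields $\fh\le2N\psi\circ r$.

\emph{Lower bound.} Fix a unit vector $\nu$. Let $v_0,\dots,v_L$ be the spins along a lattice line, with signs chosen so that $v_j\cdot v_{j+1}\ge0$. Set
\begin{gather*}
y_j=(v_j\cdot\nu)^2+(v_{j+1}\cdot\nu)^2-1,\qquad a_j=v_j\cdot v_{j+1}-\cos\alpha,\\
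\delta_j=\tfrac12\sqrt{(-a_{j-1})^+}+\tfrac12\sqrt{(-a_j)^+}+\sqrt{(|v_{j-1}\cdot v_{j+1}|-\cos2\alpha)^+}\le2 .
\end{gather*}
The energy $\mathcal E$ of the line, counting each bond once, is at least $\sum_{0<j<L}\min\{1,M\delta_j\}$. We claim that
\begin{equation}\label{chain}
L\,\psi\Bigl(\frac1L\sum_{j=0}^{L-1}y_j\Bigr)\le1+\mathcal E.
\end{equation}
In the following, constants depend only on $\alpha$. As is customary for helical chains (see \cite{CS}), we consider $\rho_j=v_{j+1}+v_{j-1}-2\cos\alpha\,v_j$. We have
\[
|\rho_j|^2=2(v_{j-1}\cdot v_{j+1}-\cos2\alpha)-4\cos\alpha\,(a_{j-1}+a_j)\le C\delta_j^2.
\]
Since $a_{j-1}+a_j=\rho_j\cdot v_j$ and both terms are at least $-4\delta_j^2$, we also get $|a_{j-1}|+|a_j|\le C\delta_j$. Define
\[
b_j=\frac{v_{j+1}-\cos\alpha\,v_j}{\sin\alpha},\qquad\zeta_j=v_j\cdot\nu-\ii\,b_j\cdot\nu\in\mathbb C.
\]
The Gram matrix of $v_j,b_j$ is $I+O(|a_j|)$, so $|\zeta_j|^2\le1+C|a_j|$. A direct computation gives
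\[
{\rm Re}\,\zeta_j=v_j\cdot\nu,\qquad{\rm Re}(e^{\ii\alpha}\zeta_j)=v_{j+1}\cdot\nu,\qquad
\zeta_j-e^{\ii\alpha}\zeta_{j-1}=-\ii\,\frac{\rho_j\cdot\nu}{\sin\alpha}.
\]
Therefore $\zeta_j^2=e^{2\ii\alpha}\zeta_{j-1}^2+O(\delta_j)$ and
\[
y_j=|\zeta_j|^2-1+\frac1{2\tan\alpha}\,{\rm Im}\bigl(e^{2\ii\alpha}\zeta_j^2-\zeta_j^2\bigr).
\]
Consider a piece $v_m,\dots,v_{m+n}$ with $n\ge2$, and let $\Delta=\sum_{m<j<m+n}\delta_j$. Summing the last identity, we obtain
\[
\sum_{j=m}^{m+n-1}y_j\le\frac{|e^{2\ii n\alpha}-1|\,|\zeta_m|^2}{2\tan\alpha}+C\Delta\le nt_n+C'\Delta .
\]
If $M\ge C'\,{\rm Lip}(\psi)$, it follows that
\[
n\,\psi\Bigl(\frac1n\sum_{j=m}^{m+n-1}y_j\Bigr)\le1+M\Delta.
\]
This also holds for $n=1$, with $\Delta=0$, since $y_j\le1$. Cut the line at the indices where $M\delta_j\ge1$ and sum over the pieces. Jensen's inequality gives \eqref{chain}.

Finally, sum \eqref{chain} over the $N(L+1)^{N-1}$ lines of the configurations in (P2), and use Jensen's inequality again. In the limit, $\fh(\bar Q)\ge2N\psi(2\bar Q\nu\cdot\nu-1)$. It remains to maximize over $\nu$.
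\end{proof}

\section{Gradient-type scalings}

In this section (C) holds, and the potentials are normalized by an additive constant so that $\inf W=0$. We assume the following.
\begin{itemize}
\item[(W1)] The set $\M=\{W=0\}$ is nonempty and compact. The function $W$ is $C^2$ near $\M$, and is bounded away from zero outside every neighborhood of $\M$.
\item[(W2)] There is $C>0$ such that $|U-U'|^2\le C(W(U)+W(U'))$ whenever $U,U'\in\Sp^V$ agree on a face $\{\sigma_k=0\}$ or $\{\sigma_k=1\}$.
\end{itemize}
The Hessian of $W$ may be degenerate. We set
\[
G_\e(Q)=\e^{N-2}\sum_cW(U^c),
\]
where the sum runs over the cells with all vertices in $\Z_\e(\Om)$. We denote by $U_\e$ the function equal to $U^c$ on $\e c$ for these cells, and to $0$ elsewhere.

\begin{remark}
Since vertices are labelled modulo $2$, $U^c$ and $U^{c'}$ agree on a face when $c$ and $c'$ are adjacent. Hence (W2) gives
\begin{equation}\label{coerc}
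\e^{N-2}\sum_{c,c'\ \rm adjacent}|U^c-U^{c'}|^2\le C\,G_\e(Q).
\end{equation}
Conversely, if $U$ and $U'$ agree on a face, alternating double layers of cells with values $U$ and $U'$ form a configuration, and \eqref{coerc} applied to it yields (W2). Thus (W2) is exactly the condition for this coerciveness estimate.
\end{remark}

\subsection{Sobolev scaling: a general formula}

We extend $W$ to a neighborhood of $\Sp^V$ by composing it with the nearest-point projection. For $A\in\M$ let $H_A(X)=\frac12D^2W(A)[X,X]$, a nonnegative quadratic form. Define $(\Pi_kX)_\sigma=\sigma_kX_\sigma$ and
\[
G(U)=\int_\Om\sum_{k=1}^NH_{U(x)}\bigl(\Pi_k\partial_kU(x)\bigr)\,dx,\qquad U\in W^{1,2}(\Om;\M).
\]
The vectors $\Pi_k\partial_kU$ are tangent to $\Sp^V$, so $G$ does not depend on the extension.

\begin{theorem}\label{grad}
Assume {\rm(C)}, {\rm(W1)} and {\rm(W2)}. Then $G_\e$ $\Gamma$-converges to
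\[
F^1(Q)=\inf\{G(U):U\in W^{1,2}(\Om;\M),\ \langle U\rangle=Q\}.
\]
If all the potentials are nonnegative, then $\e^{-2}F_\e$ has the same $\Gamma$-limit.
\end{theorem}

\begin{proof}
We write $\av_\eta$ for the average over $\eta\in\{\pm1\}^N$. For a configuration defined near $\overline\Om$, let $G_\e^+$ be defined as $G_\e$, summing over the cells with at least one vertex in $\Z_\e(\Om)$. For nonnegative potentials $G_\e\le\e^{-2}F_\e\le G_\e^+$. It thus suffices to prove the lower bound for $G_\e$ and the upper bound for $G_\e^+$. Since each site lies in $2^N$ cells, $Q_\e-\langle U_\e\rangle\to0$ weakly$^*$ for any sequence of configurations $Q_\e$.

\emph{Compactness.} Let $Q_\e\to Q$ weakly$^*$. Pass to a subsequence along which $G_\e(Q_\e)$ tends to its lower limit, which we may assume finite. Let $\Om'\subset\subset\Om$. By \eqref{coerc}, the multilinear interpolations of the values $U^c$ at the centers of the cells are bounded in $W^{1,2}(\Om')$ for small $\e$, with a bound independent of $\Om'$. They differ from $U_\e$ by $O(\e)$ in $L^2(\Om')$. Along a further subsequence, $U_\e\to U$ in $L^2(\Om)$, with $U\in W^{1,2}(\Om)$ and $\langle U\rangle=Q$. Since $\int_{\Om'}W(U_\e)\le C\e^2$, (W1) gives $U\in\M$ almost everywhere.

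\emph{Lower bound.} Let $U_\e^\eta$ be equal to $U^{l,\eta}$ on the whole block $\e(l+[-1,1)^N)$, $l\in2\Z^N$. On $\Om'$ define
\[
\bar U_\e=\av_\eta U_\e^\eta,\qquad X_{\e,k}=\frac1\e\av_\eta\eta_kU_\e^\eta,\qquad w_\e=\frac1{\e^2}\av_\eta W(U_\e^\eta).
\]
Then $\int_{\Om'}w_\e\le G_\e(Q_\e)$, and by (W2)
\begin{equation}\label{osc}
\av_\eta|U_\e^\eta-\bar U_\e|^2\le C\e^2w_\e .
\end{equation}
Hence each $U_\e^\eta$ tends to $U$ in $L^2_{\rm loc}(\Om)$, and $X_{\e,k}$ is bounded in $L^2(\Om')$. Pairing the vectors $\eta$ that differ only in the $k$-th sign, we get from \eqref{Uc}
\[
X_{\e,k}(x)=2^{1-N}\sum_{\eta:\,\eta_k=1}\Pi_k\frac{U_\e^\eta(x)-U_\e^\eta(x-2\e e_k)}{2\e}.
\]
Thus $X_{\e,k}\rightharpoonup\Pi_k\partial_kU$ in $L^2(\Om')$.

Given $\delta>0$, choose $\rho>0$ such that $\|D^2W-D^2W(A)\|\le\delta$ on $B(A,\rho)$ for all $A\in\M$. Let $\chi_\e$ be the characteristic function of the set where $|U_\e^\eta-U|<\rho$ for all $\eta$. On this set we expand $W$ around $\bar U_\e$ and average over $\eta$. The term of order zero is nonnegative, and the term of order one has zero average. Using \eqref{osc}, we obtain
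\[
(1+C\delta)\,w_\e\ge\frac1{\e^2}\av_\eta H_U(U_\e^\eta-\bar U_\e)\ge\sum_kH_U(X_{\e,k}).
\]
The last step is Bessel's inequality for the orthonormal functions $\eta\mapsto\eta_k$. Since $\chi_\e\to1$ in measure, $\chi_\e X_{\e,k}\rightharpoonup\Pi_k\partial_kU$. By weak lower semicontinuity,
\[
(1+C\delta)\lim_\e G_\e(Q_\e)\ge\int_{\Om'}\sum_kH_U(\Pi_k\partial_kU)\,dx .
\]
We conclude by letting $\delta\to0$ and $\Om'\uparrow\Om$.

\emph{Upper bound.} Let $U\in W^{1,2}(\Om;\M)$. Since $\Om$ is Lipschitz, the flow $\Phi_t$ of a smooth vector field pointing strictly inward satisfies $\Phi_t(\overline\Om)\subset\Om$ for small $t>0$. As $t\to0$ we have $U\circ\Phi_t\to U$ in $W^{1,2}(\Om)$ and $G(U\circ\Phi_t)\to G(U)$. By a diagonal argument we may therefore assume that $U$ is an $\M$-valued Borel map of class $W^{1,2}$ on a neighborhood of $\overline\Om$.

Smooth maps need not be dense in $W^{1,2}(\Om;\M)$. We sample $U$ itself and average over translations of the lattice, a standard device for finite-difference energies (see, e.g., \cite{Ch}). For $y\in[-1,1)^N$ set
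\[
Q^y_i=U_\sigma(\e(i+y))\qquad\text{if }i\equiv\sigma\pmod2 .
\]
For this configuration $U^{l,\eta}=U(x)+\e Z_\e^\eta(x)$ at $x=\e(l+y)$, where
\[
(Z_\e^\eta(x))_\sigma=\frac{U_\sigma(x+\e\eta\sigma)-U_\sigma(x)}\e .
\]
Moreover $Z_\e^\eta\to Z^\eta:=\sum_k\eta_k\Pi_k\partial_kU$ strongly in $L^2$ near $\overline\Om$. The mean of $G_\e^+(Q^y)$ over $y$ is at most
\begin{equation}\label{mean}
\int_{\Om+B(0,3\sqrt N\e)}\e^{-2}\av_\eta W(U+\e Z_\e^\eta)\,dx .
\end{equation}
As $W$ is bounded and $C^2$ near $\M$, we have $W(B)\le C|B-A|^2$ for $A\in\M$ and $B\in\Sp^V$. The integrands in \eqref{mean} are thus equi-integrable. They converge in measure to
\[
\av_\eta H_U(Z^\eta)=\sum_kH_U(\Pi_k\partial_kU),
\]
so \eqref{mean} tends to $G(U)$.

Let $U_\e^y$ be the cell function of $Q^y$. By the continuity of translations in $L^2$, the mean over $y$ of $\|U_\e^y-U\|^2_{L^2(\Om)}$ is at most $\omega_\e^2$ for some positive $\omega_\e\to0$. Choose $y=y_\e$ at which
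\[
G_\e^+(Q^y)+\omega_\e^{-1}\|U_\e^y-U\|_{L^2(\Om)}^2
\]
does not exceed its mean. Then $U_\e^{y_\e}\to U$ in $L^2(\Om)$, so $Q^{y_\e}\to\langle U\rangle$ weakly$^*$, and $\limsup_\e G_\e^+(Q^{y_\e})\le G(U)$.
\end{proof}

\subsection{Sobolev scaling: nearest-neighbor energies}

Let $h:[0,1]\to\R$ be bounded and lower semicontinuous, with $\min h=0$, and let $s$ be its largest zero. Consider
\[
F_\e^1(Q)=\e^{N-2}\sum_{|i-j|=1}h(|u_i\cdot u_j|).
\]
For $N\ge3$ the next theorem covers every such $h$ that is differentiable at $1$.

\begin{theorem}\label{uniform}
{\rm(a)} If $h$ vanishes only at $1$ and $h'(1)<0$, the $\Gamma$-limit of $F_\e^1$ is $\frac12|h'(1)|\int_\Om|\nabla Q|^2\,dx$ on $W^{1,2}(\Om;\Sp)$, and $+\infty$ elsewhere.

{\rm(b)} Suppose that $h$ vanishes only at $1$ and $h'(1)=0$, or that $N\ge3$ and $h$ has a zero in $[0,1)$. Then the $\Gamma$-limit is $0$ on $L^\infty(\Om;K_s)$, and $+\infty$ elsewhere.
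\end{theorem}

\begin{proof}
(a) Assume first that $h(t)=\beta(1-t)$ near $1$, with $\beta>0$, and that $h$ is bounded away from zero elsewhere. Then $h(t(P,P'))\ge c|P-P'|^2$. Hence $\M$ consists of the constant elements of $\Sp^V$, and (W1), (W2) hold. Moreover
\[
h(t(P,P'))=\tfrac\beta4|P-P'|^2+O(|P-P'|^4).
\]
If $U_\sigma=Q$ for all $\sigma$, only the $2^N$ oriented edges parallel to $e_k$ contribute to $H_U(\Pi_k\partial_kU)$. Each has weight $2^{1-N}$ in \eqref{W}, so $H_U(\Pi_k\partial_kU)=\frac\beta2|\partial_kQ|^2$, and Theorem \ref{grad} applies. A general $h$ lies between two functions of this kind, with slopes arbitrarily close to $h'(1)$.

(b) For each $s'>s$ we have $h(t)\ge c(t-s')^+$ with some $c>0$, so $h^{++}>0$ on $(s,1]$. By Theorem \ref{nn}, limits of sequences with bounded $F_\e^1$ take values in $K_s$. As the $\Gamma$-limsup is lower semicontinuous, it remains to show that it vanishes on a weakly$^*$ dense subset of $L^\infty(\Om;K_s)$.

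In the first case, comparison with (a) shows that it vanishes on $W^{1,2}(\Om;\Sp)$. Since $\Sp$ is a connected manifold, every $\Sp$-valued map that is constant on the cubes of a grid is an $L^1$-limit of Lipschitz $\Sp$-valued maps. Such piecewise-constant maps are weakly$^*$ dense in $L^\infty(\Om;K)$.

In the second case, by Lemma \ref{hull}, it suffices to consider a map $Q$ which on each cube $B$ of a grid equals $\frac12(P_B+P_B')$, with $t(P_B,P_B')=s$. Let $h(\cos\alpha)=0$, with $0<\alpha\le\frac\pi2$. Since $N\ge3$, for any two unit vectors at angle at most $2\alpha$ there is a third one at angle $\alpha$ from both. Hence any two spins are joined by a chain of bonds of zero energy. For each $B$ choose such a chain $(P^B_n)_{n\ge0}$ which eventually alternates between $P_B$ and $P_B'$, with $P_0^B$ and $P_1^B$ independent of $B$.

Let $n(i)$ be the $\ell^1$-distance from $i$ to the set of those $j\in\Z^N$ with even coordinate sum for which $\e j$ is within $2\e$ of the faces of the grid. Then $|n(i)-n(j)|=1$ for neighbors, and $n\le1$ at both ends of a bond joining different cubes. Setting $Q_i=P^B_{n(i)}$ for $\e i\in B$, we obtain configurations of zero energy converging weakly$^*$ to $Q$.
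\end{proof}

\subsection{Sobolev scaling: oscillating and biaxial states}

Finally, let $h\ge0$ be bounded and lower semicontinuous, with a single zero $s\in(0,1)$. Assume that $h(t)=\frac\kappa2(t-s)^2+o((t-s)^2)$ for some $\kappa\ge0$, and consider
\[
F_\e^1(Q)=\e^{N-2}\Bigl(\sum_{|i-j|=1}h(|u_i\cdot u_j|)+\sum_{|i-j|=\sqrt2}\bigl(1-(u_i\cdot u_j)^2\bigr)\Bigr).
\]
For $N=2$ and $\kappa>0$, only the domain of the limit is determined in \cite[Remark 4.9]{BCS}.

\begin{theorem}
The $\Gamma$-limit of $F_\e^1$ at $Q$ is the infimum of
\[
\int_\Om\Bigl((N-1)\bigl(|\nabla P|^2+|\nabla P'|^2\bigr)+\frac\kappa{4s^2}\sum_{k=1}^N(\partial_kP:P')^2\Bigr)dx
\]
over $P,P'\in W^{1,2}(\Om;\Sp)$ with $P:P'=s^2$ and $\frac12(P+P')=Q$. For $N=2$ it equals
\[
\frac{4+\kappa(1-s^2)}{2s^2}\int_\Om|\nabla Q|^2\,dx
\]
on $W^{1,2}(\Om;\mathcal O_s)$, and $+\infty$ elsewhere.
\end{theorem}

\begin{proof}
Near $s$, the function $h$ lies between two $C^2$ functions vanishing only at $s$, with second derivatives at $s$ arbitrarily close to $\kappa$. Quadratic functions will do, except for the minorant when $\kappa=0$. In that case we take a rapidly convergent series of bump functions, using that $h$ is locally bounded away from zero off $s$. By comparison, we may assume that $h$ is $C^2$ near $s$.

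The set $\M$ consists of the checkerboards with values $P,P'$ such that $t(P,P')=s$, and (W1) holds. The second potential is $\frac12|U_\sigma-U_\tau|^2$. Every vertex outside a face is at distance $\sqrt2$ from a vertex of that face, which gives (W2).

We compute $H_U(\Pi_k\partial_kU)$. The pairs at distance $\sqrt2$ have weight $2^{2-N}$, and they contribute only if $\sigma_k\ne\tau_k$. There are $2^{N-1}(N-1)$ such ordered pairs of each parity, and their total contribution is $(N-1)(|\partial_kP|^2+|\partial_kP'|^2)$. Next, recall that $\partial_k(P:P')=0$. The first variation of $t(U_\sigma,U_\tau)$ in the direction $\Pi_k\partial_kU$ is therefore $\pm\frac1{2s}\partial_kP:P'$ on the $2^N$ oriented edges parallel to $e_k$, and zero on the other edges. Edges have weight $2^{1-N}$, so they contribute $\frac\kappa{4s^2}(\partial_kP:P')^2$. Theorem \ref{grad} gives the first claim.

For $N=2$, the set $\M$ is the union of two circles, and $U\mapsto\langle U\rangle$ maps each of them diffeomorphically onto $\mathcal O_s$. Under a rotation with angular velocity $\omega$ we have
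\[
|\dot P|^2=|\dot P'|^2=2\omega^2,\qquad(\dot P:P')^2=4s^2(1-s^2)\omega^2,\qquad|\dot Q|^2=2s^2\omega^2 .
\]
Substituting these identities gives the second claim.
\end{proof}

\begin{remark}
For $N=3$ the matrices in $\mathcal O_s$ have the three distinct eigenvalues $\frac{1+s}2$, $\frac{1-s}2$ and $0$. The limit is thus the elastic energy of a biaxial nematic, although every microscopic spin is uniaxial.
\end{remark}

\end{document}
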